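\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\la}{\langle}
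\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Gaussian free field fluctuations for products]{Gaussian free field fluctuations for the eigenvalues of products of independent iid random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the normalized product of $m$ independent $n\times n$ iid random matrices, real or complex, whose entries have $4+\tau$ finite moments. We prove a central limit theorem, with explicit mean and covariance, for the linear eigenvalue statistics of $P_n$ and all test functions in the Sobolev space $H^2$. The entries need not have a density or match Gaussian third and fourth moments, and $m$ may grow like a small power of $n$. The limiting covariance is that of the Gaussian free field of a single Ginibre matrix, plus a rank one term proportional to the fourth cumulants. This term is invisible to analytic test functions, depends on $m$, and disappears when $m\to\infty$. Earlier results for products required $m$ to be fixed, and required either analytic test functions (Coston and O'Rourke) or four moments matching the complex Gaussian (Kopel, O'Rourke and Vu).
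\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Background Material}

We study the noise in the eigenvalue distribution of a product of independent random matrices of the following kind.

\begin{definition}[iid random matrix]
A square matrix is an \emph{iid random matrix with atom variable} $\xi$ if its entries are independent and distributed as $\xi$.
\end{definition}

If $M$ has eigenvalues $\lambda_1,\dots,\lambda_n$ and $f$ is a function on $\C$, we write $\tr f(M):=\sum_j f(\lambda_j)$. The open unit disk is denoted by $\UU$. All atom variables have mean zero and unit variance.

\subsection{Products of Independent iid Matrices}
Let $X_1,\dots,X_m$ be independent $n\times n$ iid random matrices with atom variables $\xi_1,\dots,\xi_m$, and put
\begin{equation}\label{eq:P}
P_n:=n^{-m/2}X_1\cdots X_m .
\end{equation}
Let $\mu_m$ be the law of the $m$th power of a uniform random point of $\UU$. The circular law has the following extension.

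\begin{theorem}[\cite{OS}; see also \cite{GT,ORSV}]
Fix $m$, and suppose the atom variables have $2+\tau$ finite moments for some $\tau>0$. Then $\frac1n\tr f(P_n)\to\int f\,d\mu_m$ almost surely for every bounded continuous $f$.
\end{theorem}

\subsection{Fluctuations of Linear Eigenvalue Statistics}
Let $\hat f(j)$ be the Fourier coefficients of $f$ on the unit circle, let $f^\dagger(z):=f(\bar z)$, and define
\[
\cE(f,g):=\frac1{4\pi}\int_{\UU}\nabla f\cdot\nabla g\,d^2z+\frac12\sum_{j\in\mathbb Z}|j|\,\hat f(j)\hat g(-j).
\]
We set $\vartheta=1$ for real atom variables, and $\vartheta=0$ for complex atom variables with $\E\xi^2=0$.

For a single iid matrix and analytic $f$, Gaussian fluctuations were found by Rider and Silverstein \cite{RS}; see also \cite{OR}. Analytic test functions only detect the characteristic polynomial outside the disk. Rider and Vir\'ag \cite{RV} showed that for the complex Ginibre ensemble the full fluctuation field is a Gaussian free field, with covariance $\cE$. General entries were treated by Cipolloni, Erd\H{o}s and Schr\"oder.

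\begin{theorem}[\cite{CES1,CES2}]\label{thm:CES}
Let $m=1$, let $\xi_1$ be real or satisfy $\E\xi_1^2=0$, and suppose all its moments are finite. Let $f$ be real, compactly supported, and in $H^{2+a}$ for some $a>0$. Then $\tr f(P_n)-\E\tr f(P_n)$ is asymptotically Gaussian with variance
\[
\cE(f,f)+\vartheta\,\cE(f,f^\dagger)+(\E|\xi_1|^4-2-\vartheta)\Big(\int f\,d\mu_1-\hat f(0)\Big)^2 .
\]
\end{theorem}

The proof combines local laws for products of resolvents with Dyson Brownian motion. The theorem has since been extended to mesoscopic scales \cite{CES3} and to the process of minors \cite{CEK}. For $m\ge2$ we know of two results, due to Kopel, O'Rourke and Vu and to Coston and O'Rourke.

\begin{theorem}[Theorem 3 from \cite{KOV}]\label{thm:KOV}
Fix $m$. Suppose the atom variables are subgaussian, have independent real and imaginary parts, and match the standard complex Gaussian to fourth order. If $f\in C^2$ is real and compactly supported in $\UU\setminus\{0\}$, then $\tr f(P_n)-\E\tr f(P_n)$ is asymptotically Gaussian with variance $\cE(f,f)$.
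\end{theorem}

\begin{theorem}[Theorem 2.2 from \cite{CO}]\label{thm:CO}
Fix $m$. Suppose the atom variables are real with $4+\tau$ finite moments. If $f$ is bounded, and analytic near $\overline\UU$, then $\tr f(P_n)$ is asymptotically Gaussian after a deterministic centering. The limiting covariance depends neither on $m$ nor on the atom variables.
\end{theorem}

These results leave open the fluctuation field of a product with general entries. They do not determine it even for two real Ginibre matrices or two Bernoulli matrices. Coston and O'Rourke also ask what happens when $m$ grows slowly with $n$. We answer both questions.

\section{Main Results}

\subsection{Fluctuations of Linear Eigenvalue Statistics for Product Matrices}

\begin{assumption}\label{ass}
The sequence $\xi_1,\xi_2,\dots$ contains only finitely many distinct laws, and
\begin{itemize}
\item each $\xi_l$ has mean zero and unit variance,
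\item either every $\xi_l$ is real ($\vartheta=1$), or $\E\xi_l^2=0$ for every $l$ ($\vartheta=0$),
\item $\E|\xi_l|^{4+\tau}<\infty$ for every $l$, where $0<\tau\le1$.
\end{itemize}
\end{assumption}

Define
\[
\kappa_l:=\E|\xi_l|^4-2-\vartheta,\qquad \kappa:=\kappa_1+\dots+\kappa_m,\qquad p(z):=(1-|z|^{2/m})_+ .
\]
Let $\cK_0$ be the symmetric kernel
\[
\cK_0(z,z'):=\begin{cases}-\log|z-z'|^2,&|z|,|z'|\le1,\\ -\log|1-z/z'|^2,&|z|\le1<|z'|,\\ -\log|1-1/(\bar z z')|^2,&|z|,|z'|>1,\end{cases}
\]
and put
\begin{align*}
\cK(z,z')&:=\cK_0(z,z')+\vartheta\,\cK_0(z,\bar z')+\kappa\,p(z)p(z'),\\
\cB(z)&:=\tfrac12\mathbf 1_{\UU}(z)-\tfrac{\vartheta}2\,\cK_0(z,\bar z)-\tfrac{\kappa}2\,p(z)^2 .
\end{align*}
Since $\kappa=O(m)$ and $p(z)\le\frac2m\log_+\frac1{|z|}$, the terms containing $\kappa$ tend to zero in $L^2$ as $m\to\infty$.

\begin{theorem}[Free field fluctuations for products]\label{thm:main}
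Under Assumption \ref{ass} there is $\eps>0$, depending only on $\tau$, with the following property. Let $m=m(n)\le n^\eps$ be constant or tend to infinity, and define $P_n$ by \eqref{eq:P}. Let $f_1,\dots,f_s:\C\to\R$ be continuous and of class $H^2$ in a neighborhood of $\overline\UU$. Then
\[
\Big(\tr f_j(P_n)-n\int f_j\,d\mu_m\Big)_{j=1}^s
\]
converges in distribution to a Gaussian vector $(F(f_j))_{j=1}^s$. If $m$ is constant, then
\begin{equation}\label{eq:cov}
\operatorname{Cov}(F(f),F(g))=\cE(f,g)+\vartheta\,\cE(f,g^\dagger)+\frac{\kappa}{m^2}\Big(\int f\,d\mu_m-\hat f(0)\Big)\Big(\int g\,d\mu_m-\hat g(0)\Big)
\end{equation}
and $\E F(f)=\frac1{4\pi}\int\Delta f\,\cB\,d^2z$, where $f$ is first multiplied by a smooth cutoff equal to one near $\overline\UU$. If $m\to\infty$, the same formulas hold without the terms containing $\kappa$.
\end{theorem}

The theorem follows from a limit theorem for the characteristic polynomial. The logarithmic potential of $\mu_m$ is
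$\varphi_m(z):=\int\log|z-\lambda|^2\,d\mu_m(\lambda)=\log_+|z|^2-m\,p(z)$. Set
\[
L_n(z):=\log|\det(P_n-z)|^2-n\varphi_m(z).
\]

\begin{theorem}\label{thm:field}
In the setting of Theorem \ref{thm:main}, let $\psi\in L^2(\C)$ be real and compactly supported. Then $\int\psi L_n$ converges in distribution to a Gaussian variable with mean $\int\psi\cB$ and variance $\iint\psi(z)\psi(z')\cK(z,z')$. The terms containing $\kappa$ are omitted if $m\to\infty$.
\end{theorem}

Complex test functions are covered by taking real and imaginary parts. For analytic $f$ we have $\int f\,d\mu_m=f(0)=\hat f(0)$, so the last term of \eqref{eq:cov} vanishes and we recover Theorem \ref{thm:CO}. For general $f$ the covariance does depend on $m$ and on the entries, but only through this one term. Taking $\kappa=\vartheta=0$ gives the Gaussian limit of Theorem \ref{thm:KOV}, now for test functions that may charge the origin and the edge. For $m=1$ we obtain the Gaussian limit of Theorem \ref{thm:CES} by a different method.

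Some upper bound on $m$ is necessary. When $m$ is proportional to $n$, a product of complex Ginibre matrices has only $O(1)$ eigenvalues in a fixed annulus \cite{LW}. The natural range is $m=o(n)$, which we do not reach. Nor do we reach the class $H^1$ of test functions available for a single complex Ginibre matrix \cite{RV}.

\subsection{Outline and Overview}
We expose the rows of $X_m,X_{m-1},\dots,X_1$ one at a time, in random order within each factor. No optimal local law is taken as input, and Dyson Brownian motion is not used. The proof has three parts.

First, $\log|\det(P_n-z)|^2$ is within a small power of $n$ of $\log\E|\det(P_n-z)|^2$, for every $z$. This comes from the antisymmetry of the determinant. It lets us discard all $z$ near the unit circle or the real axis. A comparison of these two quantities with error $o(n)$ is the basis of recent work of Han and Song \cite{HS} on general variance profiles. Second moments of minors are also central in \cite{BCG}.

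Second, while $k$ rows remain hidden, we replace their randomness by a regularization of strength $t$, with $t$ adapted to the rows already seen. Up to a computable drift, the regularized log-determinant is then nearly a martingale. Its covariation at two points obeys a Riccati system that can be solved exactly. Martingales over rows or columns are standard in the subject \cite{RS,OR,CO}. The moving parameter is a discrete relative of the method of characteristics \cite{vSW,CES3} and of the barrier method \cite{BSS}.

Third, the last few rows enter only through a small matrix, which is nearly Gaussian. This reduction is in the spirit of Tao and Vu \cite{TV}. The small matrices attached to different points are nearly independent, and an exact formula shows that each contributes $\frac12+o(1)$ on average. Their fluctuations therefore cancel on integration in $z$.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:red} contains the reductions. Section \ref{sec:proof} defines the martingale and derives the theorem from three estimates. These are proved in Sections \ref{sec:apriori}, \ref{sec:flow} and \ref{sec:last}. The appendices contain the smoothing argument, some norm bounds, and the Gaussian computation.

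\section{Preliminary Tools and Notation}\label{sec:prelim}

\subsection{Notation}
The argument depends on a small parameter $\gamma>0$. We set
\[
\eps:=\gamma^2,\qquad \Lambda:=n^{2\eps},\qquad \delta:=n^{-20\eps},\qquad K:=\lceil n^\gamma\rceil,\qquad \alpha:=\tau/20,\qquad r:=2+\tau/2 .
\]
Positive constants $c,C$ may change from line to line. Those in exponents next to $\gamma$ or $\eps$, or in a bound $n^{-c}$, depend only on $\tau$. The parameter $\gamma$ is chosen last, small in terms of these constants. All estimates are for $n$ large, and are uniform for $z,z'$ in a fixed bounded set.

We write $a\prec b$ or $a=\Op(b)$ if $|a|\le n^{C\eps}b$. Thus $m,\Lambda,\delta^{-1}\prec1$. An event holds \emph{with high probability} if its probability is at least $1-n^{-c\gamma}$. A random variable is \emph{negligible} if its modulus is at most $n^{-c\gamma}$ with high probability. Because $\eps=\gamma^2$, a sum of $\Op(1)$ negligible terms with coefficients $\Op(1)$ is negligible. If $Y$ is negligible and $\|Y\|_{L^r}\prec1$, then $\|Y\|_{L^2}\le n^{-c\gamma}$ by H\"older's inequality.

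For matrices, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms, and $\la A\ra:=\frac1n\tr A$. Inequalities between Hermitian matrices refer to the positive semidefinite order. A prime on a quantity depending on $z$ means that it is evaluated at $z'$. The imaginary unit is $\ii$.

\subsection{Quadratic Forms and Martingales}
Let $x^*$ be a row of $X_l$. For a deterministic matrix $A$ and vector $f$, \cite[Lemma 2.7]{BS} and Rosenthal's inequality give
\begin{equation}\label{eq:quad}
\|x^*Ax-\tr A\|_{L^r}\le C\|A\|_2,\qquad \|x^*f\|_{L^{2r}}\le C|f| .
\end{equation}
Let $A,A'$ be Hermitian, let $\eta=2\Re x^*f+x^*Ax-\tr A$, and define $\eta'$ likewise from $f',A'$. Expanding the product gives
\begin{equation}\label{eq:covid}
\begin{split}
\E\eta\eta'={}&2\Re f^*f'+\tr AA'+\vartheta\big(2\Re f^*\bar f'+\tr A\bar A'\big)+\kappa_l\sum_jA_{jj}A'_{jj}\\
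&+O\Big(\Big|\sum_jf_jA'_{jj}\Big|+\Big|\sum_jf_j'A_{jj}\Big|\Big).
\end{split}
\end{equation}
We use Doob's inequality freely. For martingale differences $d_j$, Burkholder's inequality gives
$\|\sum d_j\|_{L^r}^2\le C\sum\|d_j\|_{L^r}^2$ and $\E|\sum d_j|^{r/2}\le C\sum\E|d_j|^{r/2}$.
We also use the martingale central limit theorem \cite[Chapter 3]{HH}: if the sum of the conditional variances of a real martingale difference array converges in probability to a constant $v$, and $\sum\E|d_j|^r\to0$, then $\sum d_j$ converges in distribution to $N(0,v)$.

\section{Reductions}\label{sec:red}

\subsection{Reduction to the Characteristic Polynomial}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:field}]
By linearity it suffices to treat one real $f$. By Lemma \ref{lem:norm}(ii) we may multiply $f$ by a cutoff, so that $f\in H^2(\C)$ has compact support. Then
\[
\tr f(P_n)-n\int f\,d\mu_m=\frac1{4\pi}\int\Delta f\,L_n ,
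\]
and Theorem \ref{thm:field} applies with $\psi=\Delta f/4\pi$. It remains to identify the variance.

The formula for $\varphi_m$ gives $\int\psi p=(\hat f(0)-\int f\,d\mu_m)/m$. Next,
\[
\cK_0(z,z')=-\log|z-z'|^2+\log_+|z|^2+\log_+|z'|^2-4\pi G(z,z'),
\]
where $G(z,z')=\frac1{2\pi}\log\big|\frac{\bar zz'-1}{z-z'}\big|\mathbf 1_{\{|z|,|z'|>1\}}$ is the Dirichlet Green function of the exterior disk. Let $f_h$ be the bounded harmonic extension of $f|_{\partial\UU}$ to the exterior. Since $\int\psi=0$,
\[
4\pi\iint\psi\psi\,\cK_0=\int_\C|\nabla f|^2-\int_{\C\setminus\UU}|\nabla(f-f_h)|^2=\int_\UU|\nabla f|^2+\int_{\C\setminus\UU}|\nabla f_h|^2=4\pi\,\cE(f,f).
\]
By polarization, the kernel $\cK_0(z,\bar z')$ contributes $\cE(f,f^\dagger)$.
\end{proof}

\subsection{Smoothing of the Entries}
To avoid exactly singular matrices, we replace $\xi_l$ by
\begin{equation}\label{eq:smooth}
(1-e^{-2\Lambda})^{1/2}\xi_l+e^{-\Lambda}g_l ,
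\end{equation}
where $g_l$ is an independent standard Gaussian, real if $\vartheta=1$ and complex if $\vartheta=0$. The new atom variables depend on $n$. They satisfy the three conditions listed in Assumption \ref{ass} with a uniform moment bound, and $\kappa$ changes by $o(1)$. They also satisfy
\begin{equation}\label{eq:anti}
\P(|\xi_l-a|\le s)\le e^{\Lambda}s\qquad(a\in\C,\ s>0).
\end{equation}

\begin{theorem}\label{thm:smooth}
Theorem \ref{thm:field} holds for the atom variables \eqref{eq:smooth}.
\end{theorem}

Appendix \ref{app:smooth} shows that smoothing changes $\int\psi L_n$ by $o(1)$ in probability, so Theorem \ref{thm:smooth} implies Theorem \ref{thm:field}. In Sections \ref{sec:proof}--\ref{sec:last} the entries are smoothed. All matrices inverted there are then almost surely invertible.

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:proof}

\subsection{The Exposure Process}
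Let $B_l:=n^{-l/2}X_{m-l+1}\cdots X_m$, with $B_0=I$, and let $T_l:=B_lB_l^*$. There are $m$ \emph{stages}, numbered $l=0,\dots,m-1$. In stage $l$ the matrix $T=T_l$ is known, and we expose the rows $x_1^*,\dots,x_n^*$ of $X_{m-l}$. Let $S$ index the rows not yet exposed, and let $k:=|S|$. A \emph{step} picks $i\in S$ uniformly, independently of the matrices, and reveals $x:=x_i$. We write $\E_*$ for expectation over $(i,x)$ given the past.

Call $z$ \emph{admissible} if $|\Im z|\ge\delta$ and $\big||z|-1\big|\ge\delta$. An admissible point is \emph{interior} if $|z|<1$ and \emph{exterior} otherwise. For interior $z$ put
\[
p:=p(z),\qquad q:=1-p=|z|^{2/m},\qquad \sigma_l:=p/q^{l+1}.
\]
Then $1/p$, $1/q$, $\sigma_l$ and $1/\sigma_l$ are all $\Op(1)$ for $l<m$. Define also
\[
F_l:=\log\det(I+\sigma_lT_l)+n\big[(l+1)\log q+lp\big],\qquad\text{so that }F_0=0.
\]

To each admissible $z$ we attach a \emph{state} $(t,R,V,N,\Phi)$, where $t,\Phi$ are real numbers and $R,V,N$ are matrices indexed by $[n]\times[n]$, $[n]\times S$ and $S\times S$. There are three types.

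\smallskip
\emph{Type (a): $z$ interior and $l\le m-2$.} Let $t:=pk$, $V:=0$, $N:=pI$, and
\begin{align*}
R&:=\Big(np(\sigma_lT)^{-1}+tI+\frac pq\sum_{j\notin S}x_jx_j^*\Big)^{-1},\\
\Phi&:=\log\det\frac{\sigma_lTR^{-1}}{np}+n\big[(l+1)\log q+lp\big]+(n-k)(\log q+p).
\end{align*}
Since $T_{l+1}=X_{m-l}TX_{m-l}^*/n$, we have $\Phi=F_l$ at $k=n$ and $\Phi=F_{l+1}$ at $k=0$.

\smallskip
\emph{Types (b) and (c): $l=m-1$.} Write $B=B_{m-1}$ and
\[
H:=-z\sqrt n\,B^{-1}+\sum_{j\notin S}e_jx_j^* .
\]
Let $J$ consist of the columns of $H^{-1}$ indexed by $S$. Set
\begin{gather*}
R:=JJ^*(I+tJJ^*)^{-1},\qquad V:=(I+tJJ^*)^{-1}J,\qquad N:=tJ^*J(I+tJ^*J)^{-1},\\
\Phi:=\log|\det(HB/\sqrt n)|^2-n\varphi_m(z)+\log\det(I+tJ^*J)-t .
\end{gather*}
For interior $z$ (type (b)), $t$ is the maximizer on $[0,\infty)$ of this strictly concave expression. If $t>0$, this means $\tr R=1$, and hence $\tr N=t$. For exterior $z$ (type (c)) we take $t=0$, so that $N=0$, and $\Phi=0$ at $k=n$. In both types $\Phi=L_n(z)$ at $k=0$. Exterior points have no state in the earlier stages.

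\smallskip
Let $C_0$ be a large constant. A state is \emph{regular} if, according to its type,
\[
\text{(a) }\|R\|\le n^{C_0\eps-1}\text{ and }|\tr R-1|\le n^{-3/5};\qquad\text{(b) }t\ge pk/2;\qquad\text{(c) }\|R\|\le n^{C_0\eps-1}.
\]
In types (a) and (b) we have $\|R\|\le1/t$. Hence every regular state satisfies
\begin{equation}\label{eq:reg}
VV^*\le R,\qquad0\le N\le I,\qquad\|R\|\prec1/k,\qquad\tr R\prec1 .
\end{equation}
Write $\nu_i:=N_{ii}$. For a step from a regular state with $k>K$, let
\[
\eta(z):=2\Re(x^*Ve_i)+\nu_i(x^*Rx-\tr R).
\]
For all other steps let $\eta(z):=0$. These are martingale differences, and $M(z):=\sum\eta(z)$ denotes their sum over all steps of all stages. By \eqref{eq:quad} and \eqref{eq:reg},
\begin{equation}\label{eq:eta}
\E_*|\eta(z)|^r\prec k^{-r/2},\qquad\|M(z)\|_{L^r}\prec1 .
\end{equation}
For interior $z$ there is a bound that loses no power of $n$:
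\begin{equation}\label{eq:eta2}
\E_*\eta(z)^2\le\frac Ck\big(\tr R+\tr N\tr R^2\big)\le\frac Ck .
\end{equation}

\subsection{The Three Estimates}
Call a pair of admissible points \emph{separated} if one of them is exterior, or if $|z-z'|\ge\delta$ and $|z-\bar z'|\ge\delta$.

\begin{proposition}\label{prop:apriori}
For every $z\neq0$ we have $\|L_n(z)\|_{L^r}\le n^{4\eps}$.
\end{proposition}

\begin{proposition}\label{prop:cov}
For separated pairs, $\sum\E_*[\eta(z)\eta(z')]-\cK(z,z')$ is negligible.
\end{proposition}

\begin{proposition}\label{prop:rem}
Let $\cR:=L_n-\cB-M$. Then $\E[\cR(z)\cR(z')]\to0$ uniformly over separated pairs.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The non-admissible points in the support of $\psi$ have measure $O(\delta)$. By Proposition \ref{prop:apriori} and the Cauchy--Schwarz inequality, they contribute $O(\delta^{1/2}n^{4\eps})=o(1)$ to $\int\psi L_n$ in $L^1$. In the rest of the proof we integrate over admissible points only. The non-separated pairs have measure $O(\delta^2)$, so the integral of $|\psi(z)\psi(z')|$ over them is $O(\delta)$.

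Both points of a non-separated pair are interior. For interior points, \eqref{eq:eta2} and Proposition \ref{prop:apriori} give $\|\cR(z)\|_{L^2}\le Cn^{4\eps}$. Hence Proposition \ref{prop:rem} yields
\[
\E\Big(\int\psi\cR\Big)^2\le o(1)+C\delta n^{8\eps}=o(1).
\]

It remains to apply the martingale central limit theorem to $\int\psi M=\sum\int\psi\eta$. By \eqref{eq:eta},
$\sum\E|\int\psi\eta|^r\prec\sum_{k>K}k^{-r/2}$, which is at most $n^{-c\gamma}$. The sum of the conditional variances is
\[
\iint\psi(z)\psi(z')\sum\E_*[\eta(z)\eta(z')].
\]
By \eqref{eq:eta2}, non-separated pairs contribute $O(\delta m\log n)$. For separated pairs the inner sum and $\cK$ are surely $\Op(1)$, so by Proposition \ref{prop:cov} their difference tends to zero in $L^1$, uniformly. Finally, $\cB$ and $\cK$ converge in $L^2_{\rm loc}$ to the limits described in Theorem \ref{thm:field}, so the discarded sets do not affect the limiting mean and variance.
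\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

\subsection{A Determinant and Its Second Moment}

\begin{lemma}\label{lem:pauli}
Let $X_1,\dots,X_m$ be independent iid matrices of size at most $n$, whose atom variables have bounded fourth moments and satisfy \eqref{eq:anti}. Let $\cD$ be a nonzero polynomial in their entries, with values in a finite-dimensional Hilbert space. Suppose that, as a function of each $X_l$, it is a linear combination of the minors of $X_l$, the empty minor included. Then for $s\ge0$,
\[
\P\Big(\big|\log\|\cD\|^2-\log\E\|\cD\|^2\big|>C\Lambda(m\log n+s)\Big)\le2e^{-s}.
\]
\end{lemma}

\begin{proof}
Expose the rows as in Section \ref{sec:proof}. Let $Q$ be the conditional expectation of $\|\cD\|^2$ before a step, and $ZQ$ its value after the step. Then $\E_*Z=1$.

\emph{Variance of $Z$.} By Laplace expansion along the exposed rows, $\cD=\sum_{I\subseteq S}\cD_I$, where for $I=\{i_1<\dots<i_d\}$
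\[
\cD_I=\sum_{j_1,\dots,j_d}\omega_I(j_1,\dots,j_d)\,X_{i_1j_1}\cdots X_{i_dj_d}.
\]
Here $X$ is the factor being exposed, and $\omega_I$ is an antisymmetric tensor with values in the Hilbert space of square integrable functions of the later factors. Distinct monomials are orthogonal, so $Q=\sum_I\|\omega_I\|^2$.

Contracting one index of $\omega_I$ with a unit vector produces a tensor of squared norm at most $\|\omega_I\|^2/|I|$. This is the Pauli exclusion principle. To prove it, change basis so that the vector is $e_1$. The $|I|$ slices of $\omega_I$ in which a specified index equals $1$ have equal norms and disjoint supports.

Regard $\cD=a_i+\Gamma_i\xi$ as an affine function of the $i$th row $\xi$, with values in the square integrable functions of all the other hidden rows. Here $\Gamma_i\xi=\sum_{I\ni i}\cD_I$, and for fixed $\xi$ these summands are orthogonal. Therefore
\[
Q=\|a_i\|^2+\|\Gamma_i\|_2^2,\qquad \sum_{i\in S}\|\Gamma_i\|^2\le\sum_{i\in S}\sum_{I\ni i}\frac{\|\omega_I\|^2}{|I|}\le Q .
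\]
Given $i$, we have $ZQ=\|a_i+\Gamma_i\xi\|^2$. This has mean $Q$ and variance at most
$C(|\Gamma_i^*a_i|^2+\|\Gamma_i^*\Gamma_i\|_2^2)\le C\|\Gamma_i\|^2Q$. Averaging over $i$ gives
\begin{equation}\label{eq:varZ}
\E_*(Z-1)^2\le C/k .
\end{equation}

\emph{Small values of $Z$.} Fix $i$ and $0<u\le1/16$. If $\|\Gamma_i\|_2^2\ge\sqrt u\,Q$, some column of $\Gamma_i$ has squared norm at least $\sqrt u\,Q/n$. Given the other coordinates of $\xi$, the event $Z\le u$ confines the corresponding coordinate to a disk of radius $\sqrt n\,u^{1/4}$, and \eqref{eq:anti} applies. If instead $\|\Gamma_i\|_2^2<\sqrt u\,Q$, then $\|a_i\|^2\ge3Q/4$. The event $Z\le u$ then forces $\|\Gamma_i\xi\|^2\ge Q/4$, which has probability at most $4\sqrt u$. In both cases the conditional probability of $Z\le u$ is at most $e^{2\Lambda}u^{1/4}$.

\emph{Conclusion.} Let $\lambda=1/(24\Lambda)$. The last bound shows that the event $Z<e^{-24\Lambda}$ contributes at most $Ce^{-4\Lambda}\le1/n$ to $\E_*Z^{-\lambda}$. Off this event,
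$Z^{-\lambda}\le1-\lambda(Z-1)+C(Z-1)^2$, and the right side is positive for every $Z\ge0$. By \eqref{eq:varZ}, $\E_*Z^{-\lambda}\le1+C/k$. Multiplying over all steps, $W:=\|\cD\|^2/\E\|\cD\|^2$ satisfies $\E W^{-\lambda}\le e^{Cm\log n}$. Since also $\E W=1$, Markov's inequality completes the proof.
\end{proof}

Write $c_j:=n(n-1)\cdots(n-j+1)/n^j$ and $\phi(a):=\int_0^a\log(1-s)\,ds$. By Stirling's formula, $\log c_j=n\phi(j/n)+O(\log n)$.

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By the Cauchy--Binet formula, Lemma \ref{lem:pauli} applies to
$\det(P_n-z)=\sum_j(-z)^{n-j}\tr\wedge^jP_n$. The minors of $X_l$ are orthogonal, and those of size $j$ have second moment $j!$. Hence $\E|\det(P_n-z)|^2=\sum_jc_j^m|z|^{2(n-j)}$. Up to $O(m\log n)$, the logarithm of this sum is
\[
n\max_{0\le a\le1}\big[m\phi(a)+(1-a)\log|z|^2\big]=n\varphi_m(z),
\]
the maximum being attained at $a=p(z)$. Since $C\Lambda m\log n\le n^{4\eps}$, the result follows.
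\end{proof}

\subsection{The Initial States}
Let $A_l(\sigma):=\sigma T_l(I+\sigma T_l)^{-1}$, and let $p_l(\sigma)\in(0,1)$ solve $\sigma=p_l/(1-p_l)^{l+1}$. Thus $p_l(\sigma_l)=p$. Difference quotients at equal arguments are to be read as derivatives.

\begin{lemma}\label{lem:trace}
With high probability, for all $l<m$ and $1/n\le\sigma\le\sigma'\le n$,
\[
\la A_l(\sigma)\ra=p_l(\sigma)+\Op(n^{-2/3}),\qquad
\frac{\la A_l(\sigma')\ra-\la A_l(\sigma)\ra}{\sigma'-\sigma}=\frac{p_l(\sigma')-p_l(\sigma)}{\sigma'-\sigma}+\Op\Big(\frac{n^{-1/3}}\sigma\Big).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:pauli} applies to $\det(I+e^sT_l)=\sum_je^{js}\|\wedge^jB_l\|_2^2$, whose expectation is $\sum_je^{js}\binom njc_j^l$. The logarithm of this expectation is $n\Omega(s)+O(m\log n)$, where
\[
\Omega(s):=\max_{0\le a\le1}\big[as-a\log a-(1-a)\log(1-a)+l\phi(a)\big].
\]
We have $\partial_s\Omega=p_l(e^s)$ and $\partial_s^2\Omega=p_l(1-p_l)/(1+lp_l)$. One more differentiation gives $|\partial_s^3\Omega|\le2$.

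Let $U(s):=\log\det(I+e^sT_l)-n\Omega(s)$. Its first and third derivatives are $O(n)$ deterministically. By Lemma \ref{lem:pauli} and a union bound over a grid of mesh $1/n$, with high probability $U(s)\prec1$ for all $|s|\le2\log n$. Taylor's formula with increments $\pm n^{-1/3}$ then gives $\partial_sU\prec n^{1/3}$ and $\partial_s^2U\prec n^{2/3}$ for $|s|\le\log n$. Since $\partial_sU=n\la A_l(e^s)\ra-np_l(e^s)$, both claims follow.
\end{proof}

For the states at two points $z,z'$, define
\begin{equation}\label{eq:overlaps}
y:=\tr RR',\qquad u:=\frac1k\tr V^*V',\qquad\chi:=\frac1k\sum_{i\in S}\nu_i\nu_i',\qquad w:=\frac1{k(k-1)}\sum_{i\ne j}N_{ij}N'_{ji},
\end{equation}
and put $\sfc(z,z'):=\chi y+2\Re u$. All of these except $u$ are real. For a single point let $\sfd:=\sum_jR_{jj}^2$.

\begin{lemma}\label{lem:init}
Let $z,z'$ be admissible. With high probability, at the start of every stage the states are regular and the following hold.
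\begin{enumerate}[label=\emph{(\roman*)}]
\item In type (a), $\tr R-1\prec n^{-2/3}$. In type (b), $t-np\prec n^{1/3}$ and $\Phi-F_{m-1}\prec n^{-1/3}$.
\item For interior points, $n\sfd=1+O(n^{-c})$ and $\chi=pp'+O(n^{-c})$.
\item In each stage $l$ in which both points have a state,
\[
|1-\tr V^*V'|^2-\tr RR'\,\tr NN'=Z_l+O(n^{-c}).
\]
The numbers $Z_l$ are deterministic, and their product over these stages is $e^{-\cK_0(z,z')}$. For $l\le m-2$ they satisfy $q\le Z_l\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the events of Lemmas \ref{lem:trace} and \ref{lem:norm}(i). In particular $\|T\|\prec1$. Write $A=A_l(\sigma)$, where $\sigma=\sigma_l$ in type (a) and $\sigma=t/(n|z|^2)$ in types (b) and (c). At $k=n$ we have $R=A/t$ for interior points, and $R=T/(n|z|^2)$ for exterior points. In the last stage $J=-B/(z\sqrt n)$, so
\[
V=-\frac{(I+\sigma T)^{-1}B}{z\sqrt n},\qquad N=\sigma B^*B(I+\sigma B^*B)^{-1}.
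\]

(i) Type (a) is immediate from Lemma \ref{lem:trace}. In type (b), the trial value $t=np$ corresponds to $\sigma=\sigma_{m-1}$. There the expression being maximized equals $F_{m-1}$, and its derivative is $\tr R-1\prec n^{-2/3}$. For $t\le2np$ its second derivative is $-\tr R^2\le-(\tr R)^2/n\le-1/(5n)$. This proves (i), and regularity follows. Replacing $\sigma$ by $\sigma_{m-1}$ changes $A$, $N$ and $\sqrt n\,V$ by $\Op(n^{-2/3})$ in norm, so we may do this for type (b) below.

(ii) It suffices to show that $\frac1n\sum_j(A_{jj}-p)^2$ and $\frac1n\sum_j(N_{jj}-p)^2$ are at most $n^{-1/2}$ with high probability. This is clear for $l=0$. For $l\ge1$, let $x_j^*$ now denote the rows of $X_{m-l+1}$. Then
\[
1-A_{jj}=\frac1{1+x_j^*\Gamma_jx_j},\qquad\Gamma_j:=\Big(n(\sigma T_{l-1})^{-1}+\sum_{i\ne j}x_ix_i^*\Big)^{-1}.
\]
Define $\Gamma$ in the same way with the full sum. Condition on $T_{l-1}$, with $\|T_{l-1}\|\prec1$. Then $|\tr\Gamma_j-\tr\Gamma|\le\|\Gamma_j\|\prec1/n$. By \eqref{eq:quad}, each $1-A_{jj}$ is within $\Op(n^{-1/2})$ in $L^2$ of the common value $1/(1+\tr\Gamma)$. Since $\la A\ra=p+\Op(n^{-2/3})$, Markov's inequality gives the claim for $A$. For $N$ in type (b), apply the same argument to $B^*B$, using the columns of $X_m$.

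(iii) We use the identities
\[
T(I+\sigma T)^{-1}(I+\sigma'T)^{-1}=\frac{A'-A}{\sigma'-\sigma},\qquad AA'=A-\sigma\frac{A'-A}{\sigma'-\sigma},
\]
and write $\approx$ for equality up to $O(n^{-c})$.

Suppose both points are interior, and let $\beta_l:=(p'-p)/(\sigma_l'-\sigma_l)>0$. Lemma \ref{lem:trace} gives $\la AA'\ra\approx p-\sigma_l\beta_l$. For $l\le m-2$, the quantity in (iii) equals $1-\la AA'\ra$, so we take
\[
Z_l:=q+\sigma_l\beta_l=\frac{\sigma_l'q-\sigma_lq'}{\sigma_l'-\sigma_l}=qq'\frac{\beta_l}{\beta_{l+1}} .
\]
Clearly $Z_l\ge q$. Also $1-Z_l=(\sigma_l'p-\sigma_lp')/(\sigma_l'-\sigma_l)\ge0$, because $p_l(\sigma)/\sigma$ is decreasing. As $\beta_0=qq'$, the product telescopes:
\[
\prod_{l\le m-2}Z_l=\frac1\beta,\qquad\beta:=\frac{\beta_{m-1}}{|zz'|^2}.
\]
In the last stage $\sigma_{m-1}=p/|z|^2$, so $\tr V^*V'\approx\beta z\bar z'$ and $\la AA'\ra\approx p(1-\beta|z'|^2)$. By symmetry, also $\la AA'\ra\approx p'(1-\beta|z|^2)$. Since $\tr NN'=\tr AA'$, we have $\tr RR'\tr NN'\approx\la AA'\ra^2/(pp')$. Thus we take
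\[
Z_{m-1}:=|1-\beta z\bar z'|^2-(1-\beta|z|^2)(1-\beta|z'|^2)=\beta|z-z'|^2 .
\]
The full product is $|z-z'|^2$, as required.

If $z'$ is exterior, then $N'=0$ and $\tr V^*V'=\la T(I+\sigma T)^{-1}\ra/(\bar zz')$. For interior $z$ this is $\approx p/(\sigma\bar zz')=z/z'$. For exterior $z$ it is $\la T\ra/(\bar zz')$, and Lemma \ref{lem:trace} with $\sigma=n^{-1/3}$ gives $\la T\ra=1+\Op(n^{-1/3})$. In both cases $Z_{m-1}=e^{-\cK_0(z,z')}$.
\end{proof}

\section{Convergence of the Covariance}\label{sec:flow}

\subsection{A Single Step}
Consider a step from a regular state with $k>K$. Write $\nu=\nu_i$ and
\[
g:=Rx,\qquad f:=Ve_i,\qquad\rho:=x^*Rx,\qquad v:=x^*f .
\]
The step is \emph{good} if each of
\[
|\rho-\tr R|,\qquad|v|,\qquad k\big||g|^2-\tr R^2\big|,\qquad k|f^*g|
\]
is at most $k^{-\alpha}$, and \emph{bad} otherwise. By \eqref{eq:quad} and \eqref{eq:reg}, each has $L^r$ norm $\Op(k^{-1/2})$ given the past and $i$. Since $(\frac12-\alpha)r\ge1+\alpha$,
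\begin{equation}\label{eq:bad}
\P(\text{the step is bad}\mid\text{past},\,i)\prec k^{-1-\alpha}.
\end{equation}
On $\C^n\oplus\C^S$ define
\[
\cG:=\begin{pmatrix}nR&\sqrt n\,V\\ \sqrt n\,V^*&-N\end{pmatrix},\qquad\bg:=\frac1{\sqrt n}\,\cG\binom x0,\qquad\bff:=\cG\binom0{e_i}.
\]
A tilde marks the state after the step.

\begin{lemma}\label{lem:step}
On a good step the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\tilde t=t-\nu+\Op(k^{-\alpha})$.
\item $\tilde\Phi-\Phi=\eta-\frac12\eta^2+|v|^2+\frac12\nu^2\tr R^2+\Op\big(k^{-\alpha}(\eta^2+|v|^2)+k^{-1-\alpha}\big)$.
\item In types (a) and (b), $\tilde R\le R+\Theta$, where for a deterministic $0\le\lambda\prec k^{-\alpha}$
\[
\Theta:=\nu(R^2-gg^*)-gf^*-fg^*+\lambda(R^2+gg^*+ff^*).
\]
\item If $k\ge n^{1-\gamma}$, then up to an error of trace norm $n^{-\alpha+C\gamma}$, the matrix $\tilde\cG$ is the restriction of $\cG+\mathcal U$ to $\C^n\oplus\C^{S\setminus i}$, where
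\[
\mathcal U:=-\nu(\bg\bg^*-\E_*\bg\bg^*)-\bg\bff^*-\bff\bg^* .
\]
In type (c) this is not claimed for the upper left block.
\end{enumerate}
\end{lemma}

\begin{proof}
First add the new row while keeping $t$ fixed, and mark the result by $+$. Let
$1+\theta:=|1+v|^2+\nu(\rho-1)$. Then $\theta=\eta+|v|^2+\nu(\tr R-1)=O(k^{-\alpha})$, and the last summand vanishes in types (b) and (c). We claim that on $\C^n\oplus\C^{S\setminus i}$
\begin{equation}\label{eq:wood}
\cG^+=\cG-\frac{\nu\,\bg\bg^*+(1+v)\bg\bff^*+(1+\bar v)\bff\bg^*-(\rho-1)\bff\bff^*}{1+\theta}.
\end{equation}
In type (a) this is the Sherman--Morrison formula, and $\det R^{-1}$ is multiplied by $(1+\theta)/q$. In types (b) and (c), let $1_S$ be the coordinate projection and consider
\[
\mathcal H:=\begin{pmatrix}tI&H^*\\H&-1_S\end{pmatrix}.
\]
Since $HH^*+t1_S=H(I+tJJ^*)H^*$, we have $|\det\mathcal H|=|\det H|^2\det(I+tJ^*J)$. The restriction of $\mathcal H^{-1}$ to $\C^n\oplus\C^S$ has blocks $R,V,V^*,-N$. The step adds to $\mathcal H$ the matrix
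$\big(\begin{smallmatrix}0&xe_i^*\\e_ix^*&e_ie_i^*\end{smallmatrix}\big)$ of rank at most two. The Woodbury formula then involves the inverse of
$\big(\begin{smallmatrix}\rho-1&1+v\\1+\bar v&-\nu\end{smallmatrix}\big)$, whose determinant is $-(1+\theta)$. This gives \eqref{eq:wood}, and shows that $\det\mathcal H$ is multiplied by $1+\theta$.

In every type,
\begin{equation}\label{eq:log}
\log(1+\theta)=\eta+|v|^2+\nu(\tr R-1)-\tfrac12\eta^2+O\big(k^{-\alpha}(\eta^2+|v|^2)+k^{-1-\alpha}\big).
\end{equation}
In type (c) we have $\nu=t=\tilde t=0$, which proves (i) and (ii). In types (a) and (b) we have $\rho-1=O(k^{-\alpha})$ and $|g|^2+|f|^2\prec1/k$. So \eqref{eq:wood} gives
\begin{equation}\label{eq:trplus}
\tr R^+=\tr R-\nu\tr R^2+\Op(k^{-1-\alpha}),\qquad\tr(R^+)^2=\tr R^2+\Op(k^{-2}).
\end{equation}
Changing $t$ to $s$ replaces $R^+$ by $R^+(I+(s-t)R^+)^{-1}$.

In type (a), $\tilde t=t-p$ and $\tilde\Phi-\Phi=\log(1+\theta)+\log\det(I-pR^+)+p$. By \eqref{eq:trplus}, the last two terms sum to $-p(\tr R-1)+\frac12p^2\tr R^2+\Op(k^{-1-\alpha})$. With \eqref{eq:log} this proves (ii).

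In type (b), the new function to be maximized has derivative $-\nu\tr R^2+\Op(k^{-1-\alpha})$ at $t$. Its second derivative is $-\tr R^2+\Op(k^{-2})$ on $[t-2,t+2]$. Moreover $\tr R^2\ge1/k$, because $R$ has rank $k$ and trace one. Hence the maximizer satisfies (i), and moving to it gains $\frac12\nu^2\tr R^2+\Op(k^{-1-\alpha})$. This proves (ii).

For (iii), \eqref{eq:wood} and (i) give
\begin{align*}
R^+&\le R-\nu gg^*-gf^*-fg^*+Ck^{-\alpha}(gg^*+ff^*),\\
\tilde R&\le R^++\big(\nu+\Op(k^{-\alpha})\big)(R^+)^2 .
\end{align*}
Now use $(R^+)^2\le(1+k^{-1/2})R^2+2k^{1/2}(R^+-R)^2$ and $(R^+-R)^2\le\Op(1/k)(gg^*+ff^*)$.

For (iv), note that $\|\cG\|$, $\|\tilde\cG\|$, $|\bg|$ and $|\bff|$ are at most $n^{C\gamma}$. So the coefficients in \eqref{eq:wood} may be replaced by $\nu,1,1,0$. In type (c), $\rho-1$ need not be small, but there $\bff\bff^*$ lives in the upper left block. Let $E_1$ be the projection onto $\C^n$. The resolvent identity gives $\tilde\cG-\cG^+=(t-\tilde t)\tilde\cG E_1\cG^+/n$. Within the stated error this is $\nu\,\cG E_1\cG/n=\nu\,\E_*\bg\bg^*$.
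\end{proof}

\subsection{The Riccati System}
Fix a stage and the one or two admissible points under consideration. If the conclusions of Lemma \ref{lem:init} fail at the start of the stage, we stop at once. Otherwise we stop at the first bad step, at the first state that is not regular, or at $k=K$. By \eqref{eq:bad}, with high probability we are not stopped by a bad step. All martingales below are stopped in this way.

\begin{lemma}\label{lem:riccati}
Let $y_0,u_0,\chi_0,w_0$ be the values of \eqref{eq:overlaps} at the start of the stage. Let $Z:=\exp(-\sum\sfc(z,z'))$, the sum running over the steps taken so far in this stage. With high probability, for all $k\ge n^{1-\gamma}$ up to the stopping time, and with $j=n-k$,
\[
Z=|1-ju_0|^2-y_0(j\chi_0+j^2w_0)+O(n^{-c}),\qquad\chi=\chi_0+O(n^{-c}).
\]
If both points are interior, then also $Z\,ny=ny_0+O(n^{-c})$.
\end{lemma}

\begin{proof}
Put $(\sy,\su,\sw):=n(y,u,w)$. These are $O(n^{C\gamma})$. Let $E_1,E_2$ be the projections onto $\C^n$ and $\C^{S\setminus i}$. For $(a,b)=(1,1),(2,1),(2,2)$, the trace $\tr(E_a\tilde\cG E_b\tilde\cG')$ equals
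\begin{equation}\label{eq:three}
n\tilde\sy,\qquad(k-1)\tilde\su,\qquad(k-1)\tilde\chi+\tfrac{(k-1)(k-2)}n\tilde\sw,
\end{equation}
respectively. The last expression is split according to diagonal and off-diagonal entries, and we treat its two parts separately. Insert Lemma \ref{lem:step}(iv), at a cost of $n^{-\alpha+C\gamma}$, and sort the terms by their degree in $\mathcal U,\mathcal U'$.

The terms of degree zero, averaged over $i$, give exactly \eqref{eq:three} without the tildes. They differ from this average by $O(n^{C\gamma})$. The terms of degree one have conditional mean zero and $L^2$ norm $O(n^{C\gamma})$.

In degree two, $\|\E_*\bg\bg^*\|\le n^{-1+C\gamma}$, and every mixed product such as $\bff^*E_a\bg'$ has $L^2$ norm at most $n^{-1/2+C\gamma}$. So up to an error $n^{-1/2+C\gamma}$ in $L^1$,
\[
\tr(E_a\mathcal UE_b\,\mathcal U')=\nu\nu'(\bg'^*E_a\bg)(\bg^*E_b\bg')+(\bg'^*E_a\bg)(\bff^*E_b\bff')+(\bff'^*E_a\bff)(\bg^*E_b\bg').
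\]
By \eqref{eq:quad}, with an error of the same size we may replace $\bg^*E_1\bg'$ by $\sy$ and $\bg^*E_2\bg'$ by $\frac kn\bar\su$. The remaining factors depend only on $i$, are $O(n^{C\gamma})$, and have averages
\[
\E_*\nu\nu'=\chi,\qquad\E_*\bff^*E_1\bff'=\su,\qquad\E_*\bff^*E_2\bff'=\tfrac{k-1}n\sw .
\]
The diagonal entries contribute only $\sum_{h\in S\setminus i}\E_*|\mathcal U_{hh}\mathcal U'_{hh}|\le n^{-1+C\gamma}$, since each coordinate of $\bg$ has $L^4$ norm at most $n^{-1/2+C\gamma}$.

Divide by the coefficients in \eqref{eq:three} and sum over the steps. Bound the centered terms by Doob's inequality and the errors by Markov's inequality. In the time variable $s=(n-k)/n$, we find that with high probability the system
\begin{equation}\label{eq:ode}
\dot\chi=0,\qquad\dot\sy=(\chi\sy+2\Re\su)\sy,\qquad\dot\su=\chi\sy\su+\su^2+\sy\sw,\qquad\dot\sw=\chi|\su|^2+2\sw\Re\su
\end{equation}
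holds in integrated form with a uniform error $n^{-c}$. Replace each variable by its initial value plus the integral of its right side. This moves it by at most $n^{-c}$, and the new paths solve \eqref{eq:ode} with errors $n^{-c+C\gamma}$ in the derivatives.

Interpolate $\log Z$ linearly, so that $\dot Z=-(\chi\sy+2\Re\su)Z$ with a relative error of the same size. Let $\mathsf a:=|\su|^2-\sy\sw$. The system \eqref{eq:ode} gives $\dot{\mathsf a}=(\chi\sy+2\Re\su)\mathsf a$, and it becomes linear and triangular:
\[
\tfrac d{ds}(Z\sy)=0,\qquad\tfrac d{ds}(Z\mathsf a)=0,\qquad\tfrac d{ds}(Z\su)=-Z\mathsf a,\qquad\tfrac d{ds}Z=-\chi Z\sy-2\Re(Z\su).
\]
Each equation holds with an error $n^{-c}\sup Z$. Integrating,
\[
Z=|1-s\su_0|^2-\sy_0(s\chi_0+s^2\sw_0)+O(n^{-c}\sup Z).
\]
This implies $\sup Z\le n^{C\gamma}$, and the claims follow.

If one of the points is exterior, then $\chi=\sw=0$. The argument then uses only $\dot\su=\su^2$, which involves only the off-diagonal blocks of $\cG$ and $\cG'$.
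\end{proof}

\subsection{Propagation of Regularity}

\begin{lemma}\label{lem:survive}
With high probability no stage is stopped before $k=K$, and the state at $k=K$ is regular.
\end{lemma}

\begin{proof}
Only regularity needs proof.

\emph{Type (c).} We have $H^{-1}=n^{-1/2}B(P^S-z)^{-1}$, where $P^S$ is the product \eqref{eq:P} with the rows of $X_1$ in $S$ set to zero. Lemma \ref{lem:norm} gives $\|R\|\prec1/n$ for all $k$.

\emph{Type (b).} Since $t=\sum_{j\in S}\nu_j$, we have $\E_*\nu_i=t/k$. By Lemma \ref{lem:step}(i),
\[
\frac{\tilde t}{k-1}-\frac tk=\frac{\E_*\nu_i-\nu_i}{k-1}+\Op(k^{-1-\alpha}).
\]
The martingale part has total variance $O(1/K)$. So with high probability $|t/k-p|\le n^{-c\gamma}\le p/2$ up to and including the stopping time.

\emph{Type (a).} Here $\|R\|\le\sigma_l\|T\|/(np)\prec1/n$. Let $D:=\tr R-1$. For every value of $x$,
\[
\tilde D-D=p\tr R^2-\frac{p|g|^2}{q+p\rho}+\Op(n^{-2}).
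\]
The denominator is at least $q$ and has mean $1+pD$. By \eqref{eq:quad}, $|g|^2-\tr R^2$ and $\rho-\tr R$ have $L^2$ norms $\Op(n^{-3/2})$ and $\Op(n^{-1/2})$. Expanding the denominator about its mean gives
\[
\tilde D=(1+a)D+d+\Op(n^{-2}),\qquad a:=\frac{p^2\tr R^2}{1+pD}\in[0,2\sfc(z,z)],
\]
where $d$ is a martingale difference with $\E_*d^2\prec n^{-3}$.

Apply Lemmas \ref{lem:riccati} and \ref{lem:init}(iii) with $z'=z$. Here $u_0=w_0=0$, so $Z\ge q/2$ while $k\ge n^{1-\gamma}$. The later steps add only $\Op(n^{-\gamma})$ to $\sum a$. Thus the predictable product $\Pi:=\prod(1+a)$ satisfies $1\le\Pi\prec1$ with high probability. Doob's inequality, applied to the martingale part of $D/\Pi$, now shows that $D\prec n^{-2/3}$ up to and including the stopping time.
\end{proof}

The next lemma carries the two-point information from $k=n^{1-\gamma}$ down to $k=K$.

\begin{lemma}\label{lem:small}
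Let $z,z'$ be admissible.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Suppose $|z-z'|\ge\delta$ or one of the points is exterior. With high probability, $y\le n^{-1+\gamma/2}$ for all $K\le k\le\lceil n^{1-\gamma}\rceil$. Moreover $\sum\sfc(z,z')-\cK_0(z,z')$ is negligible, where the sum is over all steps with $k>K$ at which both points have a state.
\item Let $z$ be interior and $k\ge K$. Let $\mathcal A_k$ be the event that the stage reaches $k$ by good steps through regular states, starting from the conclusions of Lemma \ref{lem:init}. Then $\E\big[|n\sfd-1|\mathbf 1_{\mathcal A_k}\big]\le n^{-c\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k_1=\lceil n^{1-\gamma}\rceil$. The initial values $ny_0,nu_0,nw_0$ are $\Op(1)$. So Lemmas \ref{lem:riccati} and \ref{lem:init}(iii) give $Z=Z_l+\Op(n^{-\gamma})$ at $k=k_1$, with high probability. Our hypothesis ensures that $1/Z_l\prec1$. Thus the steps with $k>k_1$ contribute $-\sum_l\log Z_l=\cK_0(z,z')$, up to a negligible error.

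Since $\|V^*V'\|_2^2\le y$, we have $|\sfc|\le y+2\sqrt{y/k}$. The claimed bound on $y$ therefore implies that the other steps contribute $O(mn^{-\gamma/4})$. That bound is automatic if either state has type (a) or (c), for then $y\prec1/n$. So let both have type (b). Lemma \ref{lem:riccati} gives $y\prec1/n$ at $k=k_1$.

On a good step, Lemma \ref{lem:step}(iii) gives
\[
\tilde y\le y+\tr\Theta R'+\tr R\Theta'+\tr\Theta\Theta'.
\]
Both $\tr R^2R'$ and $\E_*f^*R'f$ are $\Op(y/k)$. Hence $\E_*\tr\Theta R'\prec k^{-1-\alpha}y$. Given $i$, the $L^2$ norm of $\tr\Theta R'$ is at most $C(\tr R^2R'+f^*R'f)$. By \eqref{eq:bad}, restricting to good steps changes its expectation by $\Op(k^{-3/2}y)$. The term $\tr R\Theta'$ is treated in the same way.

In $\tr\Theta\Theta'$, the terms containing $R^2$ or $R'^2$ have $L^1$ norm $\Op(y/k^2)$. Every other term is a product of two inner products, and
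\[
\E_*|g^*g'|^2\prec y^2+\frac y{k^2},\qquad\E_*|g^*f'|^2+\E_*|f^*g'|^2\prec\frac y{k^2},\qquad\E_*|f^*f'|^2\le\frac yk .
\]
The product $|f^*f'|^2$ occurs only with the coefficient $\lambda^2$. The Cauchy--Schwarz inequality and $y\prec1/k$ now give
\[
\E_*[\tilde y\,\mathbf 1_{\rm good}]\le y\Big(1+\Op\big(k^{-1-\alpha}+\sqrt{y/k}\big)\Big).
\]
Until $y$ first exceeds $n^{-1+\gamma/2}$, these factors have deterministic upper bounds whose product over $K<k\le k_1$ is at most $2$. By the maximal inequality for nonnegative supermartingales, $y$ exceeds that level with probability $\Op(n^{-\gamma/2})$.

(ii) Similarly, $\tilde\sfd\le\sfd+2\sum_jR_{jj}\Theta_{jj}+\sum_j\Theta_{jj}^2$ on a good step. The linear term is estimated as above, with $R'$ replaced by the diagonal part of $R$. For the quadratic term, use
\[
(R^2)_{jj}\prec R_{jj}/k,\qquad\E_*|g_j|^4\le C(R^2)_{jj}^2,\qquad\E_*|f_j|^2\le R_{jj}/k,\qquad\E_*|f_j|^4\le R_{jj}^2/k,
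\]
and note that $|f_j|^4$ occurs only with the coefficient $\lambda^2$. We obtain $\E_*[\tilde\sfd\,\mathbf 1_{\rm good}]\le(1+\Op(k^{-1-\alpha}))\sfd$. By Lemma \ref{lem:init}(ii), $\E[n\sfd\,\mathbf 1_{\mathcal A_k}]\le1+n^{-c\gamma}$. On $\mathcal A_k$ we also have $n\sfd\ge(\tr R)^2\ge1-2n^{-3/5}$, and $\mathcal A_k$ holds with high probability. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Apply \eqref{eq:covid} with $A=\nu_iR$ and $f=Ve_i$, and average over $i$. The error term is at most
$Ck^{-1/2}(\|V\|\sqrt{\sfd'}+\|V'\|\sqrt\sfd)\prec k^{-3/2}$. For real entries, the state at $\bar z'$ is the complex conjugate of the state at $z'$. So for regular states in stage $l$,
\begin{equation}\label{eq:condcov}
\E_*[\eta(z)\eta(z')]=\sfc(z,z')+\vartheta\,\sfc(z,\bar z')+\kappa_{m-l}\,\chi\sum_jR_{jj}R'_{jj}+\Op(k^{-3/2}).
\end{equation}
Lemma \ref{lem:small}(i) evaluates the sums of the first two terms. The third vanishes unless both points are interior. In that case, use the identity
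$n\sum_j(R_{jj}-\frac1n)^2=n\sfd-2\tr R+1$ and Lemma \ref{lem:small}(ii) to replace $\sum_jR_{jj}R'_{jj}$ by $1/n$, with negligible total error. Also $0\le\chi\le1$, and $\chi=pp'+O(n^{-c})$ for $k\ge n^{1-\gamma}$. Hence, for any two interior points, separated or not,
\begin{equation}\label{eq:kappa}
\sum\kappa_{m-l}\,\chi\sum_jR_{jj}R'_{jj}-\kappa pp'\quad\text{is negligible}.
\end{equation}
This completes the proof.
\end{proof}

\section{The Last Rows}\label{sec:last}

Consider the last stage at $k=K$. Let $\mathcal F$ be the $\sigma$-algebra of the past at that time, and let $X_S$ be the $K\times n$ matrix of hidden rows. For interior $z$ define
\[
\Xi(z):=L_n(z)-\Phi=\log|\det(I+X_SJ)|^2-\log\det(I+tJ^*J)+t .
\]

\begin{lemma}\label{lem:expand}
For exterior $z$, $\cR(z)$ is negligible. For interior $z$, $\cR(z)-\Xi(z)+\frac12$ is negligible.
\end{lemma}

\begin{proof}
Sum Lemma \ref{lem:step}(ii) over all steps with $k>K$. The error terms have total expectation $\Op(K^{-\alpha})$. The quantity $-\frac12\eta^2+|v|^2+\frac12\nu^2\tr R^2$ has conditional $L^{r/2}$ norm $\Op(1/k)$. By Burkholder's inequality, it may be replaced by its conditional mean with a negligible total error. That mean is $-\frac12(\E_*\eta^2-\sfc(z,z))$.

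Now use \eqref{eq:condcov} and \eqref{eq:kappa} with $z'=z$, and Lemma \ref{lem:small}(i) for the pair $z,\bar z$. The terms $\sfc(z,z)$ cancel. Up to a negligible error, these steps therefore change $\Phi$ by a total of
\[
M(z)-\tfrac\vartheta2\cK_0(z,\bar z)-\tfrac\kappa2p(z)^2 .
\]
The value of $\Phi$ starts at $0$, and by Lemma \ref{lem:init}(i) it changes negligibly between stages. It remains to treat the last $K$ steps of the stages of types (a) and (c).

In type (c) they contribute $\log|\det(I+X_SJ)|^2$. This is negligible, because the conditional mean of $\|X_SJ\|_2^2$ is $K\tr R\prec K^2/n$.

In type (a), take $R$ and $X_S$ at $k=K$ in that stage, and let $\hat R:=R(I-pKR)^{-1}$. The contribution is
\[
\log\det(I-pKR)+\log\det\big(I+\tfrac pqX_S\hat RX_S^*\big)+K(\log q+p).
\]
By regularity, the first term is $-pK+O(n^{-1/2})$. By \eqref{eq:quad}, each entry of $X_S\hat RX_S^*-I$ has $L^2$ norm $\Op(n^{-1/2})$. So the second term is $-K\log q$ up to a negligible error, and the sum is negligible.
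\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
By Proposition \ref{prop:apriori} and \eqref{eq:eta}, $\|\cR(z)\|_{L^r}\prec1$. If either point is exterior, Lemma \ref{lem:expand} and the Cauchy--Schwarz inequality finish the proof. So let both be interior.

Let $\mathcal A\in\mathcal F$ be the event that both states are regular, that $\sfd,\sfd'\le n^{-1/2}$, and that $y\le n^{-1/2}$ for each of the pairs $(z,z')$, $(\bar z,z')$, $(\bar z,z)$, $(\bar z',z')$. By Lemmas \ref{lem:survive} and \ref{lem:small}, it holds with high probability. Condition on $\mathcal F$ and assume that $\mathcal A$ occurs. Put
\[
D:=(I+tJ^*J)^{-1/2},\qquad Q:=JD,\qquad W:=D+X_SQ .
\]
Then $QQ^*=R$ and $\Xi(z)=\log|\det W|^2+t$. Let $G,G'$ be independent $K\times n$ standard \emph{complex} Gaussian matrices, and set $W_G:=D+GQ$ and $W_G':=D'+G'Q'$.

We compare $(W,W')$ with $(W_G,W_G')$ as random vectors in $\R^{4K^2}$. They have the same mean. Their covariances differ through the matrices $Q^*Q'$, $\vartheta Q^TQ'$, $\vartheta Q^TQ$ and $\vartheta Q'^TQ'$. The squared Hilbert--Schmidt norms of these matrices are bounded by the four values of $y$ above. After centering, $(W,W')$ is a sum of $Kn$ independent vectors whose third absolute moments add up to at most
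\[
CK\sum_j\big(R_{jj}^{3/2}+R_{jj}'^{\,3/2}\big)\le CK(\sqrt\sfd+\sqrt{\sfd'})\le CKn^{-1/4}.
\]
Lindeberg replacement, followed by interpolation between the two Gaussian laws, shows that expectations of functions with second and third derivatives bounded by one differ by at most $K^Cn^{-1/4}$. Mollifying at scale $n^{-1/12}$, expectations of $1$-Lipschitz functions differ by at most $K^Cn^{-1/12}$. By Kantorovich duality, there is a coupling in which, with probability $1-n^{-c}$,
\[
\|W-W_G\|+\|W'-W_G'\|\le n^{-1/20}.
\]

Next we bound $W_G^{-1}$. Let $a_1,\dots,a_K$ be the reciprocals of the eigenvalues of $J^*J$, and let $A:=\operatorname{diag}(\sqrt{a_j})$. By the singular value decomposition of $J$, the matrix $W_G$ is unitarily conjugate to $(A+G_0)(A^2+t)^{-1/2}$, where $G_0$ is a $K\times K$ standard complex Gaussian matrix. Since $t\le K$,
\[
\|W_G^{-1}\|\le1+(\|G_0\|+\sqrt K)\|(A+G_0)^{-1}\| .
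\]
Each row of $A+G_0$ is within distance $s$ of the span of the others with probability at most $s^2$. Hence $\P(\|(A+G_0)^{-1}\|_2>s)\le K^2/s^2$, and $\|W_G^{-1}\|\le n^{1/40}$ with probability $1-n^{-c}$. The same holds for $W_G'$.

Define $Y:=(\log|\det W_G|^2+t-\frac12)\mathbf 1_{\mathcal A}$, and $Y'$ likewise. The last two paragraphs and Lemma \ref{lem:expand} show that $\cR(z)-Y$ and $\cR(z')-Y'$ are negligible. On $\mathcal A$ we have $\sum_j(t+a_j)^{-1}=\tr R=1$ and $t/\sqrt K\ge p\sqrt K/2\to\infty$. So Lemma \ref{lem:gauss} gives $\E[Y\mid\mathcal F]=o(1)$ uniformly. Together with Lemma \ref{lem:pauli} it also gives $\|Y\|_{L^r}\prec1$. Finally, $Y$ and $Y'$ are independent given $\mathcal F$. Therefore
\[
\E[\cR(z)\cR(z')]=\E\big[\E[Y\mid\mathcal F]\,\E[Y'\mid\mathcal F]\big]+O(n^{-c\gamma})=o(1).\qedhere
\]
\end{proof}

\appendix

\section{Smoothing Arguments}\label{app:smooth}

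We use the following theorem of Jain, with the probability parameter set to $n^{-10}$.

\begin{theorem}[Theorem 1.1 from \cite{J}]\label{thm:jain}
Let $X$ be an $n\times n$ iid matrix whose atom variable $\xi$ is complex, with mean zero and unit variance. There is $C_\xi$ such that, for every deterministic $A$ with $\|A\|\le2^{n^{0.001}}$ and $n$ large,
\[
\P\Big(s_{\min}(X+A)\le\big(C_\xi(\|A\|+\sqrt n)n^{12}\big)^{-3000}\Big)\le C_\xi n^{-10}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:field} from Theorem \ref{thm:smooth}]
Let $P_n,L_n$ refer to the original matrices and $\hat P_n,\hat L_n$ to the smoothed ones. With probability $1-o(1)$, all the $X_l$ and all the added Gaussian matrices have norm at most $n^2$. By Theorem \ref{thm:jain}, we may also assume $\|X_l^{-1}\|\le n^C$ for all $l$. We work on this event. There $\|P_n\|,\|\hat P_n\|,\|B_{m-1}^{-1}\|\le n^{Cm}$ and $\|P_n-\hat P_n\|\le n^{Cm}e^{-\Lambda}$.

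Fix $z$, condition on $X_2,\dots,X_m$, and apply Theorem \ref{thm:jain} to $X_1$ with $A=-z\sqrt n\,B_{m-1}^{-1}$. Outside an event of probability $O(n^{-10})$ we get $\|(P_n-z)^{-1}\|\le n^{Cm}$. Since $m\log n=o(\Lambda)$, this implies $|L_n(z)-\hat L_n(z)|\le1/n$.

By Fubini's theorem, with probability $1-o(1)$ this inequality holds on the support of $\psi$ outside a set of measure $n^{-9}$. Both $L_n$ and $\hat L_n$ have $L^4$ norm at most $n^2$ on that support, because all eigenvalues are bounded by $n^{Cm}$. By H\"older's inequality, the exceptional set contributes $O(n^{2-9/4})$. Hence $\int\psi(L_n-\hat L_n)\to0$ in probability.
\end{proof}

\section{Largest and Smallest Singular Values}

Let $\cY$ be a matrix with independent centered entries. Its free model $\cY_{\rm free}$ is obtained by replacing the real and imaginary parts of the entries by a semicircular family with the same covariance. The following is a special case of \cite[Theorem 2.6]{BvH} combined with \cite[Theorem 2.10]{BBvH}, applied to the Hermitian dilation of $\cY-\zeta$. These tools were used to exclude outliers of non-Hermitian matrices in \cite{Han}.

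\begin{theorem}[\cite{BBvH,BvH}]\label{thm:bvh}
Fix $0<\alpha\le1/2$. Let $\cY$ be a square matrix of size at most $n^2$ with independent centered entries, bounded by $n^{-\alpha}$ and of variance at most $1/n$. Suppose the variances in each row and each column sum to at most one. If $\cY_{\rm free}-\zeta$ is invertible and $n$ is large, then with probability at least $1-n^{-100}$,
\[
s_{\min}(\cY-\zeta)\ge\|(\cY_{\rm free}-\zeta)^{-1}\|^{-1}-n^{-\alpha/4}.
\]
\end{theorem}

Recall that $P^S$ is the product \eqref{eq:P} with the rows of $X_1$ in $S$ set to zero. The next lemma holds for both the original and the smoothed entries.

\begin{lemma}\label{lem:norm}
Fix $z$ with $|z|\ge1+\delta$, and a family of at most $n+1$ sets $S\subseteq[n]$. With probability at least $1-n^{-c}$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\|n^{-(b-a+1)/2}X_a\cdots X_b\|\prec1$ for all $2\le a\le b\le m$;
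\item all eigenvalues of $P_n$ have modulus less than $1+\delta$;
\item $\|(P^S-z)^{-1}\|\prec1$ for every $S$ in the family.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual linearization, as in \cite{OS,CO}. Let $\cY^S$ be the $mn\times mn$ matrix with $X_l/\sqrt n$ in block $(l,l+1)$, indices taken modulo $m$, and with the rows of $X_1$ in $S$ set to zero.

With probability $1-O(mn^{-\tau/4})$, no entry of any $X_l$ exceeds $\frac12n^{1/2-\alpha}$ in modulus. Truncate at this level and recenter. The recentering changes $\cY^S$ by $O(1/n)$ in norm, and Theorem \ref{thm:bvh} applies to the result.

Realize each free semicircular variable on Fock space as a creation operator plus its adjoint. Then $\cY_{\rm free}=\mathcal L+\mathcal M$, where $\mathcal L$ collects the creation operators and $\mathcal M$ the annihilation operators. The variance bounds give $\mathcal L^*\mathcal L\le1$ and $\mathcal M\mathcal M^*\le1$. Only diagonal entries of $\cY^S$ contribute to $\mathcal M\mathcal L$, so $\|\mathcal M\mathcal L\|\le1/n$. Let $\delta':=\delta/(2m)$. From the identity
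\[
\zeta(\zeta-\cY_{\rm free})=(\zeta-\mathcal M)(\zeta-\mathcal L)-\mathcal M\mathcal L
\]
we obtain, for $|\zeta|\ge1+\delta'$,
\[
\|(\cY_{\rm free}-\zeta)^{-1}\|\le\frac{|\zeta|}{(|\zeta|-1)^2-1/n}\le\frac4{\delta'^2}.
\]
So, with probability $1-n^{-c}$, we have $s_{\min}(\cY^S-\zeta)\ge\delta'^2/8$ for any $n^{10}$ prescribed pairs $(S,\zeta)$ with $|\zeta|\ge1+\delta'$.

The $(1,1)$ block of $(\zeta-\cY^S)^{-1}$ is $\zeta^{m-1}(\zeta^m-P^S)^{-1}$. Taking $\zeta^m=z$ proves (iii). For (ii), take $S=\emptyset$ and let $\zeta$ run over a net of mesh $1/n$ in $\{1+\delta'\le|\zeta|\le n\}$. This suffices because $\|\cY^\emptyset\|\le n$. For (i), take $S=[n]$ and $\zeta=1+1/m$. Then the block $(a,b+1)$ of $(\zeta-\cY^S)^{-1}$ is $\zeta^{-(b-a+2)}$ times the product in question.
\end{proof}

\section{A Gaussian Computation}

\begin{lemma}\label{lem:gauss}
Let $G_0$ be a $K\times K$ standard complex Gaussian matrix, and let $A=\operatorname{diag}(\sqrt{a_j})$ with $a_j>0$. Put $h(t):=e^{-t}\prod_j(t+a_j)$. Suppose $t_0>0$ satisfies $\sum_j(t_0+a_j)^{-1}=1$. Then, as $t_0/\sqrt K\to\infty$ and uniformly in the $a_j$,
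\begin{align*}
\E\log|\det(A+G_0)|^2&=\log h(t_0)+\tfrac12+o(1),\\
\log\E|\det(A+G_0)|^2&=\log h(t_0)+O(\log K).
\end{align*}
\end{lemma}

\begin{proof}
By continuity we may assume that the $a_j$ are distinct.

\emph{An exact formula.} Let $g$ be a standard complex Gaussian, and let $f_{j,s}$ be the density of $|\sqrt{a_j}+\sqrt s\,g|^2$. By \cite[Proposition 2.1]{FGS}, the squared singular values of $A+\sqrt s\,G_0$ have joint density proportional to $\prod_{i<j}(x_j-x_i)\det[f_{j,s}(x_i)]$. The one-point function of this biorthogonal ensemble is $\sum_jQ_{j,s}f_{j,s}$, where the $Q_{j,s}$ are the polynomials of degree less than $K$ with $\int Q_{j,s}f_{l,s}=\mathbf 1_{\{j=l\}}$.

Let $\ell_j$ be the Lagrange interpolation polynomials at $a_1,\dots,a_K$. Averaging over $\sqrt s\,g$ acts on polynomials as $e^{s\partial\bar\partial}$. Therefore $Q_{j,s}(|\zeta|^2)=e^{-s\partial\bar\partial}\ell_j(|\zeta|^2)$, and in particular
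\[
Q_{j,s}(0)=\frac1s\int_0^\infty e^{-t/s}\ell_j(-t)\,dt .
\]
With $\zeta_j=\sqrt{a_j}+\sqrt s\,g$, we have
\[
\E\log|\det(A+\sqrt s\,G_0)|^2=\sum_j\E\big[Q_{j,s}(|\zeta_j|^2)\log|\zeta_j|^2\big].
\]
Since $\partial\bar\partial\log|\zeta|^2$ is $\pi$ times the point mass at $0$, the derivative in $s$ of the right side is
\[
\sum_j\frac{e^{-a_j/s}}sQ_{j,s}(0)+2\sum_j\int(\partial_xQ_{j,s})f_{j,s}\,dx .
\]
The second sum is the trace of $\partial_x$ on polynomials of degree less than $K$, which is zero. Integrating over $0<s<1$ gives
\[
\E\log|\det(A+G_0)|^2=\log h(0)+\int_0^\infty\sum_j\frac{e^{-t-a_j}\ell_j(-t)}{t+a_j}\,dt .
\]
The $j$th summand is the residue of $u\mapsto h(t)/(h(u)(t-u)^2)$ at $u=-a_j$. The only other pole is $u=t$, with residue $-\partial_t\log h(t)$. It lies to the left of the line $\Re u=t_0$ exactly when $t<t_0$. Closing that line to the left, we obtain
\begin{equation}\label{eq:exact}
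\E\log|\det(A+G_0)|^2=\log h(t_0)+\frac1{2\pi}\int_0^\infty\bigg(\int_\R\frac{h(t)\,dy}{h(t_0+\ii y)(t-t_0-\ii y)^2}\bigg)dt .
\end{equation}

\emph{Asymptotics.} Let $b^2:=\sum_j(t_0+a_j)^{-2}\in[1/K,1]$ and $\lambda_j:=1/(b(t_0+a_j))$. Then $\sum_j\lambda_j^2=1$ and $\max_j\lambda_j\le1/(bt_0)\le\sqrt K/t_0\to0$. By the choice of $t_0$,
\[
\Psi(x):=\frac{h(t_0+x/b)}{h(t_0)}=\prod_j(1+\lambda_jx)e^{-\lambda_jx},
\]
and $\Psi(x)\to e^{-x^2/2}$ locally uniformly on $\C$. Put $\Upsilon(y):=1/\Psi(\ii y)$. Rescale both variables in \eqref{eq:exact} and integrate by parts in $y$. The last term becomes
\begin{equation}\label{eq:dbl}
\frac1{2\pi}\int_{-bt_0}^\infty\int_\R\Psi(x)\,\frac{\ii\,\partial_y\Upsilon(y)}{x-\ii y}\,dy\,dx .
\end{equation}
We have $|\partial_y\Upsilon/\Upsilon|=|\sum_j\lambda_j^2y/(1+\ii\lambda_jy)|\le|y|$. Once all $\lambda_j^2\le1/2$, concavity of the logarithm gives $|\Upsilon(y)|\le(1+y^2/2)^{-1}$. Also $0\le\Psi(x)\le\exp(-x^2/(2+2|x|))$ on the range of integration. By dominated convergence, \eqref{eq:dbl} tends to
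\[
\frac1{2\pi}\iint_{\R^2}e^{-(x^2+y^2)/2}\,\frac{y^2-\ii xy}{x^2+y^2}\,dx\,dy=\frac12 .
\]

Finally, orthogonality of the minors gives
$\E|\det(A+G_0)|^2=\int_0^\infty h(t)\,dt=h(t_0)\,b^{-1}\int_{-bt_0}^\infty\Psi(x)\,dx$.
The last integral tends to $\sqrt{2\pi}$, which proves the second claim.
\end{proof}

\end{document}
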